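# A short construction of Rabinowitz Floer homology for tentacular Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasquotto, Vandervorst and Wiśniewska proved that Rabinowitz Floer homology is well defined for strongly tentacular Hamiltonians on $\mathbb R^{2n}$ and is invariant under compactly supported deformations. Their proof rests on a separate paper of a priori estimates. We give a short proof of the theorem, estimates included. The main point is an elementary Łojasiewicz inequality at infinity. The construction does not need the axiom that confines closed characteristics, and it gives invariance under all uniformly $C^1$-small perturbations.

## 1. Introduction

Give $\mathbb R^{2n}$ its standard structures $\omega=d\lambda$ and $J_0$. Define $X_H$ by $dH=\omega(\cdot,X_H)$, and write $\langle x\rangle=(1+|x|^2)^{1/2}$. A vector field $X$ is Liouville if $d\iota_X\omega=\omega$. A smooth function $H$ with zero set $\Sigma$ is *strongly tentacular* [PVW] if:

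- **(h1)** $dH(X^\dagger)\ge c|x|^2-c'$ for some $c,c'>0$ and some Liouville field $X^\dagger$ with bounded derivative;
- **(h2)** $\sup_x |x|\,\|D^3H(x)\|<\infty$;
- **(h3)** $dH(X^\ddagger)>0$ on $\Sigma$ for some Liouville field $X^\ddagger$ with bounded derivative;
- **(h4)** there is a function $F$ near $\Sigma$, with compact sublevel sets, such that $\{H,F\}\neq0$ or $\{H,\{H,F\}\}>0$ at every sufficiently distant point of $\Sigma$.

Tentacular Hamiltonians satisfy (h1)–(h3) and a weaker form of (h4). Rabinowitz Floer homology is the Floer homology, over $\mathbb Z_2$, of
$$\mathcal A_H(v,\eta)=\int_{S^1}v^*\lambda-\eta\int_{S^1}H(v)\,dt,\qquad v\in C^\infty(S^1,\mathbb R^{2n}),\ \eta\in\mathbb R,\ S^1=\mathbb R/\mathbb Z .$$
The complex is recalled in Section 4.

**Theorem.** *Let $H$ satisfy (h1)–(h3). There is a neighbourhood $\mathcal U$ of $H$ in the uniform $C^1$ topology with the following properties.*

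1. *There are Morse–Bott Hamiltonians in $\mathcal U$ arbitrarily close to $H$. If (h4) holds, they can be taken arbitrarily close to $H$ in $H+C_c^\infty$.*
2. *Every Morse–Bott $G\in\mathcal U$ has regular auxiliary data, and all regular data define a Rabinowitz Floer chain complex.*
3. *Up to graded isomorphism, its homology is independent of $G$ and of the data. Call it $RFH_*(H)$.*

*Moreover, $RFH_*(H)$ is locally constant in the uniform $C^1$ topology. In particular, it is constant along every continuous family of tentacular Hamiltonians in an affine space $H+C_c^\infty$.*

**Previous results.** Cieliebak and Frauenfelder [CF] constructed the homology for compact hypersurfaces. For strongly tentacular $H$ and compactly supported perturbations, the theorem is the main result of [PVW]. Later work computes these groups [FMW] or treats Lagrangian versions for particular Hamiltonians [W]. I know of no other proof.

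The proof in [PVW] depends on the bounds of Pasquotto and Wiśniewska [PW]. These use a Morse–Bott analysis near the noncompact critical manifold, control of the oscillations of trajectories, and Aleksandrov's maximum principle. Further arguments in [PVW] confine periodic orbits under perturbation and treat the different kinds of cascades.

**What is new.** Lemma 2(ii) replaces the analysis near the critical manifold and the control of oscillations. It follows in a few lines from the isoperimetric inequality, and one integration of it bounds Floer cylinders. It also confines periodic orbits of bounded action. A single backward induction then handles all cascades. No result of [PW] or [PVW] is used.

We also use (h2) exactly as stated. The earlier proofs use that $D^2H$ is bounded, which does not follow from the axioms: consider $H=|x|^2\log(2+|x|^2)-1$. A weight in the equation for $\eta$ covers such growth.

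**Credit.** The multiplier estimate adapts [CF]. The idea that drift along $\Sigma$ costs energy is from [PW], and the use of coercive Morse functions is from [PVW]. The length argument is Łojasiewicz's [L]. We pass from integral to pointwise bounds in the manner of [AS], using an estimate of Bojarski [B]. Like [PVW], we quote the local Floer theory known from the compact case. Section 4 lists what is quoted; none of it gives an a priori bound.

## 2. Two gradient inequalities

**Lemma 1.** *There are $K\ge1$, Liouville fields $X,Y$ with $|X|,|Y|\le K\langle x\rangle$, and a uniform $C^1$ ball $\mathcal U_0$ of smooth functions about $H$, such that every $G\in\mathcal U_0$ satisfies*
$$|\nabla G|\le K\langle x\rangle^{3/2},\qquad dG(X)\ge |x|^2/K-K,\qquad dG(Y)\ge 2/K\ \text{ on }\{|G|\le 1/K\}.$$

*Proof.* Integrating (h2) gives $\|D^2H\|=O(\log(2+|x|))=O(\langle x\rangle^{1/2})$, hence $|\nabla H|=O(\langle x\rangle^{3/2})$. Put
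$$X=X^\dagger,\qquad Y=(1-\tau)X^\ddagger+\tau X^\dagger,\qquad \sigma=dH(Y).$$
Outside a fixed ball, $dH(X^\dagger)\ge\frac c2\langle x\rangle^2$. On the remaining compact part of $\Sigma$, $dH(X^\ddagger)$ has a positive lower bound. So for small $\tau>0$ there is $c_1>0$ with $\sigma\ge2c_1\langle x\rangle^2$ on $\Sigma$.

By (h1), $|\nabla H|\to\infty$ at infinity. Following a gradient line shows that every sufficiently distant point with $|H|\le1$ is within distance $1$ of $\Sigma$. Since $|\nabla\sigma|=O(\langle x\rangle^{3/2})$, we have $\sigma\ge c_1\langle x\rangle^2$ at such points. By compactness this holds on all of $\{|H|\le\delta\}$ for some $\delta>0$. Finally, a perturbation of $C^1$ size $\varepsilon$ changes $dH(X)$ and $dH(Y)$ by only $O(\varepsilon\langle x\rangle)$. ∎

From now on $G\in\mathcal U_0$, and $\|\cdot\|$ is the $L^2(S^1)$ norm on loops. For $u=(v,\eta)$ put
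$$a=\mathcal A_G(u),\quad r=\|v\|,\quad e=\dot v-\eta X_G(v),\quad m=\int G(v)\,dt,\quad \rho^2=\|e\|^2+m^2 .$$
Thus $\rho$ is the norm of the $L^2$ gradient of $\mathcal A_G$. For any Liouville field $V$, computing the action with the primitive $\iota_V\omega$ gives
$$a=\eta\Big(\int dG(V)(v)\,dt-m\Big)+\int\omega(V(v),e)\,dt. \tag{1}$$
The length $\ell=\int|\dot v|\,dt$ satisfies
$$\ell\le\|e\|+K|\eta|\langle r\rangle^{3/2},\qquad \|v\|_\infty\le r+\ell,\qquad |a|\le \ell^2+|\eta m|. \tag{2}$$
The first inequality uses Hölder's inequality. The last follows from $\int v^*\lambda=\frac12\int\omega(v-v(0),\dot v)\,dt$.

**Lemma 2.** *There is $C_0=C_0(K)\ge1$ such that, for all $u$:*

*(i) if $|\eta|\ge C_0(1+|a|)$, then $\langle\eta\rangle\|e\|^2+m^2\ge1/C_0$;*

*(ii) if $r\ge C_0(1+|a|)$, then $|a|\le C_0\,r\rho^2$.*

*Proof.* Constants depend only on $K$. By (1) with $V=X$, there is $r_0\ge1$ such that
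$$|\eta|\le C\big(|a|r^{-2}+\rho r^{-1}\big)\qquad\text{if } r\ge r_0\text{ and }\rho\le1. \tag{3}$$

(i) Suppose $\langle\eta\rangle\|e\|^2+m^2\le\varepsilon^2\le1$. We show that $|\eta|\le C(1+|a|)$ if $\varepsilon$ is small. For $r\ge r_0$ this follows from (3).

For $r\le r_0$, (2) gives $\|v\|_\infty\le C\langle\eta\rangle$, so $\|\nabla G(v)\|^2\le K^2\int\langle v\rangle^3dt\le C\langle\eta\rangle$. The function $G(v)$ has mean $m$ and derivative $dG(e)$. Hence
$$\|G(v)\|_\infty\le|m|+C\langle\eta\rangle^{1/2}\|e\|\le C\varepsilon\le 1/K$$
for small $\varepsilon$. Now (1) with $V=Y$ gives $|\eta|/K\le|a|+K\langle r_0\rangle$.

(ii) The claim is trivial if $\rho\ge1$. Otherwise, taking $C_0\ge r_0$, we get $\ell\le C(|a|r^{-1/2}+\rho r^{1/2})$ from (2) and (3). Therefore
$$|a|\le\ell^2+|\eta|\rho\le C\,\frac{1+|a|}{r}\,|a|+Cr\rho^2 .$$
For $C_0\ge2C$, the first term on the right is at most $|a|/2$. ∎

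**Corollary 3.** *The critical points of action zero form $G^{-1}(0)\times\{0\}$. For each $b$, those with $0<|a|\le b$ form a compact set.*

*Proof.* At a critical point, $\rho=0$ and $G(v)\equiv0$. By (1) and (2),
$$2|\eta|/K\le|a|\le K^2\eta^2\langle r\rangle^3. \tag{4}$$
This proves the first claim. If $0<|a|\le b$, Lemma 2(ii) gives $r\le C_0(1+b)$. Then (4) bounds $|\eta|$ above and away from zero, and (2) bounds $\|v\|_\infty$. Apply Arzelà–Ascoli to $\dot v=\eta X_G(v)$. ∎

## 3. Confinement of Floer cylinders

We recall some linear algebra. For an $\omega$-compatible complex structure $J$, the matrix $S=-JJ_0$ is symmetric and positive. The Cayley transform
$$\kappa=(1+S)^{-1}(1-S)$$
identifies the compatible structures with the open unit ball in the symmetric matrices anticommuting with $J_0$. The condition $\|J\|\le\Lambda$ becomes the convex condition $\|\kappa\|\le q:=\frac{\Lambda-1}{\Lambda+1}$. It implies $\Lambda^{-1}|\xi|^2\le\omega(\xi,J\xi)\le\Lambda|\xi|^2$.

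A *datum* $D=(G,J,w)$ consists of $G\in\mathcal U_0$, a smooth bounded family $J(t,\eta,x)$ of compatible structures, and a smooth weight $w(\eta)$ with $\langle\eta\rangle^{-1}\le w\le1$. It defines the metric
$$\|(\xi,\hat\eta)\|_D^2=\int\omega(\xi,J\xi)\,dt+\hat\eta^2/w,$$
for which $\nabla\mathcal A_G=(-Je,-wm)$. The usual metric has $w=1$.

A *problem* is a smooth family $D_s$ of data with $\|J_s\|\le\Lambda$, together with a smooth forcing term $\zeta=(\zeta_1(s,t),\zeta_2(s))$ with $|\zeta|^2\le1/\Lambda$. Outside a union $I$ of at most two unit intervals, we require that $D_s$ is locally constant and $\zeta=0$. The problem is *autonomous* if $I=\emptyset$. The forcing term serves only for transversality.

A *cylinder* is a solution $u=(v,\eta)$ on $\mathbb R\times S^1$ of
$$\partial_sv+J_s\big(\partial_tv-\eta X_{G_s}(v)\big)=\zeta_1,\qquad \frac{\partial_s\eta}{w_s(\eta)}+\int G_s(v)\,dt=\zeta_2 \tag{5}$$
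that converges smoothly to critical points as $s\to\pm\infty$. Put
$$a(s)=\mathcal A_{G_s}(u(s)),\quad \nu(s)=\|\partial_su\|_{D_s},\quad E=\int\nu^2ds,\quad \theta=\int\sup|\partial_sG_s|\,ds .$$

**Proposition 4.** *There is $\theta_0=\theta_0(K,\Lambda)>0$ with the following property. Assume either*

*(A) $G_s$ is independent of $s$, or*

*(B) $w_s=\langle\eta\rangle^{-1}$ and $\theta\le\theta_0$.*

*Let $b\ge1$, and let $u$ be a cylinder with $a(-\infty)\ge-b$ and $a(+\infty)\le b$. Then $|a(s)|\le4b$ and $E\le12b$. If also $r(+\infty)\le R$, then*
$$\sup\,(|v|+|\eta|)\le C(K,\Lambda,b,R).$$

*Proof.* **Step 1: action and energy.** Let $N=\sup|\eta|$, which is finite, and let $M=2b+\theta N$. Off $I$ we have $a'=\nu^2$. On $I$, the difference $\partial_su-\nabla\mathcal A_{G_s}=(\zeta_1,w\zeta_2)$ has norm at most $1$, so
$$a'\ge\tfrac12\nu^2-\tfrac12-N\sup|\partial_sG_s|.$$
Integration gives $|a|\le M$ and $E\le3M$. Also $\int_I\nu\,ds\le\sqrt{2E}$.

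**Step 2: the multiplier.** Put $N_0=C_0(1+M)$. By Lemma 2(i), $|\eta(\pm\infty)|<N_0$. Off $I$, wherever $|\eta|\ge N_0$, the same lemma gives $\Lambda\langle\eta\rangle\nu^2\ge1/C_0$. At those times,
$$|\eta'|\le\sqrt w\,\nu\le C\sqrt{w\langle\eta\rangle}\;\nu^2,\qquad C=\sqrt{C_0\Lambda}. \tag{6}$$
On $I$ we simply use $|\eta'|\le\nu$.

In case (B), integration gives $N\le N_0+CE+\sqrt{2E}\le C_1M$, where $C_1=C_1(K,\Lambda)$. Set $\theta_0=1/(2C_1)$. Then $M\le2b+M/2$, so $M\le4b$.

In case (A), $M=2b$. Dividing (6) by $\langle\eta\rangle^{1/2}$ and integrating gives
$$\langle N\rangle^{1/2}\le\langle N_0\rangle^{1/2}+CE+\sqrt{2E}.$$

In both cases $a$, $E$ and $\eta$ are bounded as claimed. From now on constants may also depend on $b$ and $R$.

**Step 3: the $L^2$ norm.** We always have $|r'|\le C\nu$. Off $I$ we also have $\rho\le C\nu$, since $\eta$ is bounded. So off $I$, wherever $r\ge N_0$ and $a\ne0$, Lemma 2(ii) yields
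$$|(\sqrt r\,)'|\le\frac{C\nu}{\sqrt r}\le\frac{C\nu^2}{\sqrt{|a|}}=\frac{Ca'}{\sqrt{|a|}} .$$
The set $\mathbb R\setminus I$ has at most three components. On each, $a$ is monotone, so its zero set is empty, a point, or an interval on which $u$ is constant. Hence the total variation of $\sqrt{\max(r,N_0)}$ is at most
$$3C\int_{-M}^{M}\frac{d\alpha}{\sqrt{|\alpha|}}+C\sqrt{2E}.$$
Since $r(+\infty)\le R$, we get $r(s)\le C$ for all $s$.

**Step 4: the supremum norm.** By (2) and (5), $\|v(s)\|_\infty\le C(1+\nu(s))$. Hence
$$\int|v|^4dt\le r^2\|v(s)\|_\infty^2\le C(1+\nu^2).$$
Thus $v$ is bounded in $L^4$, uniformly on strips of unit width. By Lemma 1,
$$\partial_sv+J\partial_tv=\eta JX_{G_s}(v)+\zeta_1$$
is bounded in $L^{8/3}$ on these strips.

Let $z=s+it$ and identify $J_0$ with $i$. Regard $J$, evaluated along $u$, as a function of $z\in\mathbb C$. For $\phi\in C_c^\infty(\mathbb C,\mathbb C^n)$,
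$$\partial_s\phi+J\partial_t\phi=(1+S)(\phi_{\bar z}+\kappa\phi_z).$$
The Beurling transform $\phi_{\bar z}\mapsto\phi_z$ is an isometry of $L^2$ and is bounded on $L^4$, by Calderón–Zygmund. By Riesz–Thorin, there is $p\in(2,8/3]$ for which its $L^p$ norm is less than $1/q$. Absorbing the term $\kappa\phi_z$ gives
$$\|\nabla\phi\|_{L^p}\le C\|\partial_s\phi+J\partial_t\phi\|_{L^p}.$$
Apply this to $\phi=\chi v$, where $\chi$ runs over the translates of a fixed bump function. This bounds $v$ locally in $W^{1,p}$, uniformly over the cylinder. Since $p>2$, it bounds $\sup|v|$. ∎

**Remark.** If $D^2H$ is bounded, then $\|\nabla G(v)\|\le C$ in the proof of Lemma 2(i). The factor $\langle\eta\rangle$ disappears, and one can take $w=1$ throughout.

## 4. The complex and the standard local theory

Call $G$ *nondegenerate* if, at every critical point with $\eta\neq0$, the kernel of the Hessian of $\mathcal A_G$ is spanned by $(\dot v,0)$. A nondegenerate $G\in\mathcal U_0$ is Morse–Bott in the sense of [CF, PVW]. Its critical manifold consists of $G^{-1}(0)\times\{0\}$ and isolated circles.

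Let $G$ be Morse–Bott. By Corollary 3, every bounded interval contains finitely many critical values. Choose a metric $g$ and a Morse function $f$ on $\operatorname{Crit}\mathcal A_G$, such that $f$ has compact sublevel sets on $G^{-1}(0)$. Write $\mathcal D=(D,f,g)$.

The *generators* are the critical points of $f$. They are graded by $\mu=\mu_{CZ}+\mu_\sigma+\frac12$, where $\mu_{CZ}$ is the Conley–Zehnder index and $\mu_\sigma$ is the signature index of $f$. The group $CF_k(\mathcal D)$ consists of formal $\mathbb Z_2$-sums of generators of degree $k$ having, for every $b$, finitely many terms of action at least $-b$.

A *line* (with cascades) from $y$ to $x$ is a finite string $\gamma_0,u_1,\gamma_1,\dots,u_j,\gamma_j$ with matching ends. The $u_i$ are nonconstant autonomous cylinders modulo translation. The $\gamma_i$ are positive gradient segments of $f$. The first comes from $y$, the last tends to $x$, and the others have finite duration, possibly zero. Let $\mathcal M(y,x)$ be the space of lines.

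The data $\mathcal D$ are *regular* if the spaces of cylinders and the matching conditions are transversally cut out, also when one or both ends of a line are left free.

To compare regular data $\mathcal D_0$ and $\mathcal D_1$, let $D^\tau$, $\tau\in[0,1]$, be the straight path from $D_0$ to $D_1$ in the coordinates $(G,\kappa,w)$. Fix a smooth nondecreasing function $\beta$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For forcing terms $\zeta,\zeta'$ supported in $0\le s\le1$, consider the problems
$$\Gamma=(D^{\beta(s)},\zeta),\qquad\Gamma'=(D^{1-\beta(s)},\zeta'),$$
$$\Gamma_T=\Big(D^{\beta(T)[\beta(s+T+1)-\beta(s-T)]},\ \beta(T)\big[\zeta(s+T+1)+\zeta'(s-T)\big]\Big),\qquad T\ge0 .$$
Here $\Gamma_0$ is autonomous, and $\Gamma_T$ splits into $\Gamma$ followed by $\Gamma'$ as $T\to\infty$.

The spaces $\mathcal M_\Gamma$ and $\mathcal M_{\Gamma'}$ consist of lines with one distinguished cylinder, solving $\Gamma$ or $\Gamma'$. The space $\mathcal M_{\rm par}$ consists of lines with either one distinguished cylinder solving some $\Gamma_T$, or two solving $\Gamma$ and $\Gamma'$ in that order. Distinguished cylinders may be constant and are not taken modulo translation. All other pieces belong to $\mathcal D_0$ or $\mathcal D_1$, according to their position.

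We quote the following standard results.

**(S1) Genericity** [CF, Theorem B.1]. Nondegenerate Hamiltonians are dense in the $C^\infty_{\rm loc}$ topology.

**(S2) Autonomous transversality** [AM, §4.3; Fa, §2; Fr, Appendix A]. For Morse–Bott $G$, arbitrarily small perturbations of $J_0$ and $g$ give regular data. It suffices to perturb $J_0$ in a given open subset of $\mathbb R^{2n}\times\mathbb R$ containing the nonconstant critical points. (Every nonconstant autonomous cylinder has an end at such a point.)

**(S3) Linear theory** [CF, §4; BO2, §§2–3]. At a cylinder with Morse–Bott ends, the linearization of (5), with fixed ends and small exponential weights, is Fredholm. An element of its cokernel that vanishes on an open strip vanishes identically.

**(S4) Compactness and gluing under a priori bounds** [Fr, Appendices; CF; BO1; Fa]. The expected dimension is $\mu(x)-\mu(y)-1$ for $\mathcal M(y,x)$, one more for $\mathcal M_\Gamma$ and $\mathcal M_{\Gamma'}$, and two more for $\mathcal M_{\rm par}$. Suppose these spaces are transversally cut out. Suppose also that, for each $(y,x)$, the lines lie in a compact subset of $\mathbb R^{2n}\times\mathbb R$ and have bounded action, energy and number of cylinders.

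Then the zero-dimensional spaces are finite. The one-dimensional spaces have compactifications whose boundaries consist of the once-broken lines and, for $\mathcal M_{\rm par}$, the constant lines at $T=0$. Hence the matrices $\partial,\Phi,\Psi,P$ of mod 2 counts of the four kinds of lines satisfy, entry by entry,
$$\partial^2=0,\qquad\partial\Phi=\Phi\partial,\qquad\partial\Psi=\Psi\partial,\qquad\Phi\Psi+1=\partial P+P\partial. \tag{7}$$

The sources work with compact critical manifolds. Global assumptions enter these arguments only through the bounds that we have made an explicit hypothesis in (S4). The weight $w$ is a choice of Riemannian metric on the $\eta$-line, as allowed in the parametrized Floer equation of [BO2]. The forcing term is independent of $u$ and vanishes near the ends, so it changes neither the linearization nor the asymptotic analysis.

## 5. Proof of the theorem

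### Morse–Bott perturbations

Work in the Fréchet space of smooth functions $h$ that are bounded together with each derivative, and restrict to the open set where $H+h\in\mathcal U_0$. Let $O_k$ be the set of $h$ for which all critical points of $\mathcal A_{H+h}$ with $\|v\|_\infty\le k$ and $1/k\le|\eta|\le k$ are nondegenerate. It is open by Arzelà–Ascoli. It is dense by (S1) and a cutoff outside a large ball. Baire's theorem gives $h_j\to0$ with $H+h_j$ nondegenerate.

Now assume (h4). Choose a closed ball $B$ such that the alternative in (h4) holds on $\Sigma\setminus\operatorname{int}B$. Choose $d$ with $F<d$ on $\Sigma\cap B$, and $\chi\in C_c^\infty$ equal to $1$ near $\{F\le d\}$. Put $G_j=H+\chi h_j$. Since $\operatorname{supp}\chi$ is compact, for large $j$:

- $G_j^{-1}(0)$ lies in the domain of $F$;
- $F<d$ on $G_j^{-1}(0)\cap B$;
- the alternative holds for $G_j$ on $G_j^{-1}(0)\setminus B$.

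The alternative fails at a maximum of $F$ along a closed orbit in $G_j^{-1}(0)$. So that maximum lies in $B$, and the whole orbit lies in $\{F<d\}$, where $G_j=H+h_j$. Thus $G_j$ is nondegenerate. This proves part 1.

The closed orbits of $G_j$ lie in a bounded open set $V$, and by (4) their periods exceed some $\eta_0>0$. So (S2) gives regular data with $w=1$ and $J=J_0$ outside $V\times\{|\eta|>\eta_0\}$. These are the data used in [PVW], so the groups we construct are theirs.

### Bounds for lines

**Lemma 5.** *Suppose the problems $\Gamma,\Gamma',\Gamma_T$ satisfy (A) or (B). Fix a generator $x$ and $b\ge1$. Consider all lines, of any of the four kinds, that end at $x$ and start at action at least $-b$.*

*(i) There are none if $\mathcal A(x)<-16b$.*

*(ii) They lie in one compact set and have bounded action, energy and number of cylinders. Only finitely many generators occur as their starting points.*

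*Proof.* The action is constant on Morse segments and increases along autonomous cylinders. For a distinguished cylinder and any $b'\ge1$, Proposition 4 gives
$$a(-\infty)\ge-b'\ \Rightarrow\ a(+\infty)\ge-4b',\qquad a(+\infty)\le b'\ \Rightarrow\ a(-\infty)\le4b' .$$
There are at most two distinguished cylinders, which proves (i).

For (ii), increase $b$ so that $\mathcal A(x)\le b$. Then the ends of all cylinders have action in $[-16b,16b]$. This interval contains finitely many critical values, so the number of cylinders is bounded. Proposition 4 bounds their action and energy.

Now follow a line backwards from $x$. Each piece is confined once its terminal point is confined:

- A Morse segment of nonzero action is confined by Corollary 3.
- A Morse segment of zero action lies in the compact sublevel set of $f$ determined by its terminal point.
- A cylinder is confined by Proposition 4.

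Induction over the bounded number of pieces confines the whole line. The starting points lie in a compact part of the critical manifold, which contains finitely many critical points of $f$. ∎

For autonomous lines, (A) always holds. Lemma 5(ii) supplies the bounds required by (S4).

The lemma also shows that the count matrices act on the infinite sums in $CF_*$. By (i), only finitely many terms of a chain contribute to outputs of action at least $-b$. By (ii), each contributes finitely many terms. For the same reason, composition of these maps is given by matrix multiplication.

Thus $(CF_*(\mathcal D),\partial)$ is a chain complex for all regular $\mathcal D$. Together with (S2), this proves part 2.

### Invariance

**Lemma 6.** *If $\mathcal D_0,\mathcal D_1$ are regular and the problems joining them satisfy (A) or (B), then their complexes are chain homotopy equivalent.*

*Proof.* We first arrange transversality. Consider a distinguished cylinder solving $\Gamma$, $\Gamma'$, or $\Gamma_T$ with $T>0$. The forcing term can be varied arbitrarily on an open strip. By (S3), no nonzero cokernel element annihilates all these variations. So the linearization in the cylinder and the forcing term together is onto, even with both ends fixed.

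Consequently the universal space of such cylinders is a manifold, and evaluation at the two ends is a submersion. The matching conditions with the regular autonomous pieces are therefore transverse. When there are two distinguished cylinders, $\zeta$ and $\zeta'$ perturb them independently. At $T=0$, transversality follows from the regularity of $\mathcal D_0$.

By the Sard–Smale theorem, in a Floer $C^\varepsilon$ space of forcing terms, a generic small pair $(\zeta,\zeta')$ makes all the spaces transverse. We choose it so that this also holds with the roles of $(\mathcal D_0,\zeta)$ and $(\mathcal D_1,\zeta')$ exchanged.

Lemma 5 and (S4) now give (7) for both orders. Hence $\Phi$ and $\Psi$ are degree-preserving chain maps that are homotopy inverse to each other. ∎

Let $\mathcal U\subset\mathcal U_0$ be an open ball about $H$ of radius at most $\theta_0(K,2)/4$. For fixed Morse–Bott $G\in\mathcal U$, any two regular data fall under (A). So the homology is independent of $(J,w,f,g)$.

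For Morse–Bott $G_0,G_1\in\mathcal U$, we may therefore use regular data with $w=\langle\eta\rangle^{-1}$ and $\|J\|\le2$, which exist by (S2). All problems joining them have $\Lambda=2$ and
$$\theta\le2\sup|G_1-G_0|\le\theta_0(K,2).$$
They fall under (B), and Lemma 6 proves part 3.

Finally, suppose $H'\in\mathcal U$ also satisfies (h1)–(h3), with neighbourhood $\mathcal U'$. By part 1 for $H'$, the intersection $\mathcal U\cap\mathcal U'$ contains a Morse–Bott Hamiltonian. It computes both groups, so $RFH_*(H')\cong RFH_*(H)$.

A continuous path in $H+C_c^\infty$ is continuous in the uniform $C^1$ topology. Along such a path of tentacular Hamiltonians, $RFH_*$ is therefore locally constant, hence constant. ∎
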